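\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wx}{\langle x\rangle}
\newcommand{\PT}{\partial_\theta}
\newcommand{\pol}{\mathrm{pol}}

\begin{document}

\title{Efficient drift estimation with unknown volatility\\ and no condition on the sampling step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We estimate the drift parameter of an ergodic (backward) SDE from $n$ observations with step $h_n$, when the volatility is nonparametric and may enter the drift. Existing efficiency results require $nh_n^2\to0$ or $n^3h_n^5\to0$. If the volatility is an unknown function of the observed state, with a fixed finite number of derivatives, we construct an estimator that is efficient whenever $h_n\to0$ and $nh_n\to\infty$. At every sufficiently small fixed step the same estimator is $\sqrt n$-consistent and asymptotically normal. The state space is $\R^d$, the drift may grow linearly, and reversibility is not assumed. If the volatility is instead a hidden smooth It\^o process of unknown dynamics, we give for every $p$ an explicit estimator that is efficient under Kessler's condition $nh_n^p\to0$.

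\section{Introduction}

This paper concerns the sampling condition in drift estimation when the volatility is not modelled. In the classical problem one observes, at times $0,h_n,\dots,nh_n$, an ergodic diffusion
\begin{equation*}
dY_t=\psi(Y_t,\theta)dt+\sigma(Y_t,\theta')dW_t
\end{equation*}
with known functions $\psi$ and $\sigma$, where $h_n\to0$ and $T=nh_n\to\infty$. The information bound for $\theta$ is that of a continuous record (Gobet (2002)). Quasi-likelihood estimators attain it if $nh_n^3\to0$ (Yoshida (1992)), and higher-order versions do so if $nh_n^p\to0$ for an arbitrary given $p$ (Kessler (1997), Uchida and Yoshida (2012)). Martingale estimating functions (Bibby and S{\o}rensen (1995)) have no discretization bias at all. These improvements use the known form of $\sigma$ to compute the bias.

Now suppose that no such form is available. Ogihara and Stadje (2024) consider
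\begin{equation}\label{model}
dY_t=\psi(X_t,Y_t,V_tV_t^\intercal,\theta)dt+V_tdW_t,
\end{equation}
where $X$ is an observed covariate and $V$ is unobserved and nonparametric. This is the forward form of a backward SDE with driver $\psi$ (Pardoux and Peng (1990)). They attain the continuous-record variance under $n^3h_n^5\to0$, that is, $T=o(h_n^{-2/3})$, and they note that this is more restrictive than the conditions of the parametric theory. The question is whether such a restriction is the price of not knowing the volatility.

We show that for Markovian models there is no price. If $(X,Y)$ is a diffusion with unknown diffusion matrix and unknown $X$-drift, then $\theta$ can be estimated efficiently however slowly $h_n$ tends to zero, and at rate $\sqrt n$ when $h_n$ is fixed and small (Theorem~\ref{thm:markov}). The smoothness required does not depend on $h_n$. This rules out a proof by expansion in $h_n$, because the bias has to be $o(T^{-1/2})$ while $h_n$ may be larger than every negative power of $T$. We also treat volatility that is not a function of the observed state. If it is a smooth It\^o process, then Kessler's condition suffices for every $p$ (Theorem~\ref{thm:hidden}).

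Apart from Ogihara and Stadje (2024), the closest high-frequency result is that of Nishiyama (2009), who treats scalar diffusions with an infinite-dimensional diffusion parameter under $nh_n^2\to0$. At a fixed step, A\"it-Sahalia (1996) and Kristensen (2010) obtain $\sqrt n$-consistent drift estimators for scalar diffusions. The first uses a linear drift, and the second uses the one-dimensional formula that links drift, diffusion coefficient and invariant density. Hansen and Scheinkman (1995) give exact moment conditions in any dimension, but these involve the diffusion matrix. Nonparametric estimation at a fixed step was solved in dimension one by Gobet, Hoffmann and Rei{\ss} (2004). Nickl (2024) and Alberti et al.\ (2024) treat multivariate reversible reflected diffusions with a scalar diffusivity. We know of no earlier $\sqrt n$-consistent estimator for a general multivariate parametric drift with unknown diffusion matrix at a fixed step.

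The proof of Theorem~\ref{thm:markov} rests on one fact. Uniformly in small $h$, every smooth linear functional of the coefficients can be written, to first order and without discretization error, as a weighted mean of the first two conditional moments of the increments, with weights in a fixed $L^p$ space (Proposition~\ref{prop:rep}). Deriving stability from Duhamel's formula is an idea used by Nickl (2024). The estimator is a split-sample one-step estimator (Bickel (1982)) whose weights are chosen under a bias constraint, as in Donoho (1994) and Javanmard and Montanari (2014). Theorem~\ref{thm:hidden} nests the higher-order difference quotients of Stanton (1997) inside a Taylor correction of the type used by Robins et al.\ (2008). Lower-order bias corrections for volatility functionals are due to Jacod and Rosenbaum (2013) and Li, Liu and Xiu (2019).

Section~\ref{se:main} states the assumptions, the estimators and the theorems. Section~\ref{se:ex} gives examples, including two that show the limits of the results. Section~\ref{se:proofs} contains the proofs.

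\section{Main results}\label{se:main}

Let $W$ be a finite-dimensional Wiener process for a filtration $(\mathcal F_t)$, and let $X,Y,V$ be continuous adapted processes satisfying (\ref{model}) with $\theta=\theta_0\in\Theta$. The set $\Theta\subset\R^k$ is bounded, open and convex. Put $Z=VV^\intercal$ and $\xi=(X,Y)\in\R^d$, where $d=d_X+d_Y$ and $d_X=0$ is allowed. From now on $x$ denotes a point of $\R^d$, and we write $\psi(x,z,\theta)$ and $\wx=(1+|x|^2)^{1/2}$. We observe $\xi$ at the times $t_i=ih$, $0\le i\le n$, where $h=h_n\le1$ and $T=nh\to\infty$. For a process $U$, let $\Delta_iU=U_{t_{i+1}}-U_{t_i}$.

Fix a known constant $K$, and let $\mathfrak P_K$ be the set of symmetric $d_Y\times d_Y$ matrices $z\ge K^{-1}I$. We assume throughout that $Z_t\in\mathfrak P_K$.

\begin{description}
\item[Assumption (A1-$m$).] The driver $\psi$ is $C^m$ near $\R^d\times\mathfrak P_K\times\bar\Theta$. On this set each derivative of order at most $m$ is bounded by a polynomial in $|x|+|z|$.
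\item[Assumption (A2).] There is a probability measure $\nu$ with all moments finite such that $T^{-1}\int_0^Tg(\xi_t,Z_t)dt\overset{P}\to\int g\,d\nu$ for every continuous $g$ of polynomial growth. If $\theta\in\bar\Theta$ and $\psi(\cdot,\theta)=\psi(\cdot,\theta_0)$ $\nu$-a.e., then $\theta=\theta_0$. The matrix
\[
\Gamma=\int\PT\psi(x,z,\theta_0)^\intercal z^{-1}\PT\psi(x,z,\theta_0)\,\nu(dx\,dz)
\]
is positive definite.
\end{description}

We call an estimator \emph{efficient} if
\begin{equation}\label{eff}
\sqrt T(\hat\theta_n-\theta_0)=\frac{\Gamma^{-1}}{\sqrt T}\int_0^T\PT\psi(\xi_t,Z_t,\theta_0)^\intercal Z_t^{-1}V_tdW_t+o_P(1).
\end{equation}
By the martingale central limit theorem the limit is then $N(0,\Gamma^{-1})$. Remark~\ref{rem:eff} justifies the name.

\subsection{Volatility depending on the observed state}

Put $s=d+10$. Let $\C_K$ be the set of pairs $\ell=(b,a)$ of $C^{s+1}$ functions on $\R^d$, with values in $\E=\R^d\times\{\text{symmetric }d\times d\text{ matrices}\}$, such that $a\ge K^{-1}I$, $|a|+|b(0)|\le K$, and all derivatives of orders $1,\dots,s+1$ are bounded by $K$. The model $\M$ consists of the triples $\tau=(\theta,\mu,a)$ with $\theta\in\bar\Theta$ such that
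\[
\ell_\tau=(b_\tau,a)\in\C_K,\qquad b_\tau(x)=\big(\mu(x),\,\psi(x,a_{YY}(x),\theta)\big).
\]
The functions $\mu$ and $a$ are nuisance parameters.

\begin{description}
\item[Assumption (M1).] The process $\xi$ is a diffusion with drift $b=b_{\tau_0}$ and diffusion matrix $a=a_0$ for some $\tau_0=(\theta_0,\mu_0,a_0)\in\M$. Its initial law is arbitrary.
\item[Assumption (M2).] It has an invariant probability measure $\pi$, and there is a constant $C$ such that for all $u\in C_c^\infty(\R^d)$,
\[
{\rm Var}_\pi(u)\le C\int|\nabla u|^2d\pi,\qquad \int|b|^2u^2d\pi\le C\int(u^2+|\nabla u|^2)d\pi.
\]
\end{description}
Then $Z_t=a_{YY}(\xi_t)$, and $\nu$ is the image of $\pi$ under $x\mapsto(x,a_{YY}(x))$. Sufficient conditions for (M2) are given in Section~\ref{se:ex}.

Let
\[
U_i=h^{-1}\big(\Delta_i\xi,\ \Delta_i\xi\,\Delta_i\xi^\intercal\big)\in\E,\qquad M_\ell(x)=E^\ell[U_0\mid\xi_0=x],
\]
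where $E^\ell$ refers to the diffusion with coefficients $\ell$. We write $M_\tau=M_{\ell_\tau}$ and $M_0=M_{\tau_0}$. Put
\[
n_1=\lfloor n/\log T\rfloor,\quad B=\{|x|\le\log^2T\},\quad \gamma=\frac s{2s+d},\quad\lambda=T^{-1/(2s+d)},
\]
and $I_1=\{n_1,\dots,2n_1-1\}$, $I_2=\{3n_1,\dots,n-1\}$, $n_2=|I_2|$. The estimator is built in three steps.

\medskip\noindent\emph{Step 1: a confidence set.}
Let $\varphi$ be a continuous compactly supported kernel with integral one and vanishing moments of orders $1,\dots,s-1$, and let $\varphi_\lambda=\lambda^{-d}\varphi(\cdot/\lambda)$. Put
\[
\hat\pi(x)=\frac1{n_1}\sum_{i\in I_1}\varphi_\lambda(x-\xi_{t_i}),\qquad \hat U(x)=\frac1{n_1}\sum_{i\in I_1}\varphi_\lambda(x-\xi_{t_i})U_i,
\]
and $\hat M=\hat U/\hat\pi$, with $\hat M=0$ where $\hat\pi=0$. Define
\[
\hat\M=\Big\{\tau\in\M:\int_B\big(1\wedge|\hat M-M_\tau|^2\big)|\hat\pi|\,dx<T^{-2\gamma}e^{\sqrt{\log T}}\Big\},
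\]
and choose $\tilde\tau=(\tilde\theta,\tilde\mu,\tilde a)\in\hat\M$.

\medskip\noindent\emph{Step 2: weights.}
For $\tau\in\M$ define a linear map $F_\tau(x):\E\to\R^k$ by
\[
F_\tau(x)(u^{(1)},u^{(2)})=\PT\psi^\intercal a_{YY}(x)^{-1}\big(u^{(1)}_Y-\partial_z\psi[u^{(2)}_{YY}]\big),
\]
with the derivatives of $\psi$ evaluated at $(x,a_{YY}(x),\theta)$. Let $\hat\Gamma=\int_B\PT\psi^\intercal\tilde a_{YY}^{-1}\PT\psi\,|\hat\pi|dx$, evaluated at $\tilde\tau$, and $\hat F=\hat\Gamma^{-1}F_{\tilde\tau}$. Call a Borel field $G$ of linear maps $\E\to\R^k$ \emph{admissible} if it vanishes outside $B$, satisfies $|G|\le T^{1/6}$, and
\begin{equation}\label{adm}
\sup_{\tau\in\hat\M}\Big|\int G\,(M_\tau-M_{\tilde\tau})\,\hat\pi\,dx-(\theta-\tilde\theta)\Big|<\frac1{\sqrt T\log T}.
\end{equation}
Let $\hat G$ minimize $\int_B\wx^4|G-\hat F|^2|\hat\pi|dx$ among admissible fields, up to $1/T$.

\medskip\noindent\emph{Step 3: correction.}
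With $\zeta_i=\hat G(\xi_{t_i})\big(U_i-M_{\tilde\tau}(\xi_{t_i})\big)$, set
\[
\hat\theta_n=\tilde\theta+\frac1{n_2}\sum_{i\in I_2}\zeta_i,\qquad \hat\Sigma_n=\frac h{n_2}\sum_{i\in I_2}\zeta_i\zeta_i^\intercal .
\]
If a step cannot be carried out, the output is arbitrary. The map $\tau\mapsto M_\tau$ is continuous for locally uniform convergence, and the inequalities defining $\hat\M$ and (\ref{adm}) are strict. Hence $\tilde\tau$ and $\hat G$ can be chosen measurably from fixed countable dense families.

\begin{theorem}[no sampling condition]\label{thm:markov}
Assume (A1-3), (A2), (M1) and (M2). There are constants $h_0>0$ and $C_0$ such that the following holds for every sequence with $h_n\le h_0$ and $nh_n\to\infty$.
\begin{enumerate}
\item[(i)] $\sqrt{nh_n}\,\hat\Sigma_n^{-1/2}(\hat\theta_n-\theta_0)\overset d\to N(0,I)$, and $|\hat\Sigma_n-\Gamma^{-1}|\le C_0\sqrt{h_n}+o_P(1)$.
\item[(ii)] If $h_n\to0$, then $\hat\theta_n$ is efficient. In particular,
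\[
\sqrt{nh_n}(\hat\theta_n-\theta_0)\overset d\to N(0,\Gamma^{-1}).
\]
\end{enumerate}
\end{theorem}

Part (i) includes a constant step, for which it gives confidence regions of diameter $O_P(n^{-1/2})$. We do not claim that the variance is exactly optimal at a constant step, only that it is within $O(\sqrt h)$ of the continuous-record bound. The theorem is a statement about attainability: we have not optimized the number of derivatives, and we do not address the computation of Steps 1 and 2.

\begin{remark}\label{rem:eff}
For a matrix-valued $g\in C_c^\infty$, consider the submodel $(\theta_0+u,\mu_0+gu,a_0)$, and suppose that it stays in $\M$ for small $u$. By Girsanov's theorem and (A2), its continuous record is locally asymptotically normal with information
\[
\Gamma+\int(g-g_0)^\intercal(a^{-1})_{XX}(g-g_0)\,d\pi,\qquad g_0=a_{XY}a_{YY}^{-1}\PT\psi .
\]
This can be made arbitrarily close to $\Gamma$. So $\Gamma^{-1}$ is the bound in the convolution and local minimax theorems (van der Vaart (1998), Chapter 8), even with a continuous record and known $a$. By Le Cam's third lemma, an estimator satisfying (\ref{eff}) is regular in these submodels.
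\end{remark}

\subsection{Hidden volatility}

Let $\mathcal I_0$ be the class of progressively measurable processes $U$ with $\sup_tE|U_t|^q<\infty$ for all $q$. Let $\mathcal I_{m+1}$ consist of the $U\in\mathcal I_0$ of the form $dU=U^0dt+\sum_jU^jdW^j$ with all $U^j\in\mathcal I_m$, and let $\mathcal I_\infty=\bigcap_m\mathcal I_m$.

\begin{description}
\item[Assumption (H).] The entries of $\xi$ and $V$ belong to $\mathcal I_\infty$.
\end{description}
If $\psi$ does not depend on $Y$, then $\xi$ may be replaced by $X$ in (A2) and (H).

Fix an integer $r\ge1$ and put $c=\lceil h^{-1/2}\rceil$. Let $\hat Z_i$ be the Euclidean projection of $(ch)^{-1}\sum_{j=1}^c(\Delta_{i-j}Y)^{\otimes2}$ onto $\mathfrak P_K$. Define $w_1,\dots,w_r$ and $w'_0,\dots,w'_{r-1}$ by the Vandermonde systems
\[
\sum_lw_ll^j=1_{\{j=1\}}\quad(1\le j\le r),\qquad\sum_lw'_ll^j=\frac1{j+1}\quad(0\le j<r).
\]
Define tensors recursively by $\Pi_i^0=1$ and
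\[
\Pi_i^j=\frac1h\sum_{l=1}^rw_l\,(Y_{t_{i+l}}-Y_{t_i})^{\otimes2}\otimes\Pi_{i+l}^{j-1}.
\]
Take the Taylor polynomial of degree $4r-1$ of $z\mapsto\psi(\xi_{t_i},z,\theta)$ at $\hat Z_i$, expand it in the powers $z^{\otimes j}$, and replace each $z^{\otimes j}$ by $\Pi_i^j$. Call the result $\hat\psi_i(\theta)$. Let $\bar\psi_i(\theta)=\psi(\xi_{t_i},\hat Z_i,\theta)$ and $A_i(\theta)=\PT\bar\psi_i(\theta)^\intercal\hat Z_i^{-1}$. With sums over $c\le i\le n-4r^2$, put
\begin{align*}
H_n(\theta)&=\frac1T\sum_i\bar\psi_i(\theta)^\intercal\hat Z_i^{-1}\Big(\Delta_iY-\frac h2\bar\psi_i(\theta)\Big),\\
\Psi_n(\theta)&=\frac1T\sum_iA_i(\theta)\Big(\Delta_iY-h\sum_{l=0}^{r-1}w'_l\hat\psi_{i+l}(\theta)\Big).
\end{align*}
Let $\bar\theta_n$ maximize $H_n$ over $\bar\Theta$. Let $\check\theta_n$ be a zero of $\Psi_n$ nearest to $\bar\theta_n$, or $\bar\theta_n$ itself if there is no zero.

\begin{theorem}[Kessler's condition]\label{thm:hidden}
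Assume (A1-$\infty$), (A2) and (H). If $nh_n\to\infty$ and $nh_n^{2r+1}\to0$, then $\check\theta_n$ is efficient.
\end{theorem}

Since $r$ is arbitrary, this covers $nh_n^p\to0$ for every $p$. Both theorems assume more regularity than Ogihara and Stadje (2024), so neither contains their result.

\section{Examples}\label{se:ex}

\begin{enumerate}
\item Suppose that $\pi$ satisfies the first (Poincar\'e) inequality in (M2). The second is trivial if $b$ is bounded. It also holds if the diffusion is reversible. Indeed, then $b=\frac12a\nabla\log\pi+O(1)$, so $|b|^2\le C(1+b\cdot\nabla\log\pi)$, and integration by parts gives
\[
\int u^2\,b\cdot\nabla\log\pi\,d\pi\le C\int(u^2+|b||u||\nabla u|)\,d\pi .
\]
Without reversibility, both inequalities hold if $\pi$ satisfies a logarithmic Sobolev inequality. This follows from Herbst's bound $\int e^{\epsilon|x|^2}d\pi<\infty$ and the entropy inequality (Bakry, Gentil and Ledoux (2014), Chapter 5). In particular, (M2) holds for every stable nondegenerate Ornstein--Uhlenbeck process.

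\item In dimension one, (M2) holds if $b(x)\,{\rm sign}(x)\le-\epsilon$ for large $|x|$. So Theorem~\ref{thm:markov} applies to the mean-reverting model with a risk premium
\[
dY_t=\big(\theta_1-\theta_2Y_t+\theta_3a(Y_t)\big)dt+\sqrt{a(Y_t)}\,dW_t,\qquad\theta_2>0,
\]
whenever the unknown $a$ is nonconstant and satisfies (M1).

\item Let $\eta$ be a stationary ergodic diffusion of unknown dimension with all moments finite. Let its coefficients, and the maps giving $\xi$ and $V$ as functions of $\eta$, be smooth with derivatives of polynomial growth. Then (H) holds by It\^o's formula. This includes smooth solutions $Y=u(\eta)$ of Markovian backward SDEs with $Z\in\mathfrak P_K$, where $\eta$ need not be observed.

\item Some upper bound $h_0$ is needed in Theorem~\ref{thm:markov}, because of aliasing (Phillips (1973)). Let $\omega_h$ be the least positive solution of $\cos(\omega h)=1$. Take $d=d_Y=2$, $a=I$ and $\psi=-x+\theta(-x_2,x_1)^\intercal$. Then $\theta$ and $\theta+\omega_h$ give the same transition law at time $h$.

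\item Theorem~\ref{thm:hidden} has no fixed-step version. Take $\psi=\theta z^2$ and $Z_t=1+\epsilon\sin(\omega_ht)$ with $\epsilon=e^{-\omega_h}$. The increments of $Y$ have the same law as for $Z\equiv1$ and the parameter $\theta(1+\epsilon^2/2)$. The $m$th derivative of $Z$ is bounded by $m!$ for $m\ge1$. So even on this analytic class, uniform $\sqrt T$-consistency requires $h=O(1/\log T)$.
\end{enumerate}

\section{Proofs}\label{se:proofs}

Section~\ref{sse:semi} introduces a weak norm adapted to the step $h$. Section~\ref{sse:inv} shows that $\ell\mapsto M_\ell$ is close to a time average of the semigroup in this norm, and deduces the representation of linear functionals. Section~\ref{sse:markov} uses it to show that admissible weights exist, and proves Theorem~\ref{thm:markov}. Section~\ref{sse:hidden} proves Theorem~\ref{thm:hidden} and is independent of the rest.

\subsection{Estimates for the semigroup}\label{sse:semi}

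Let $\ell=(b,a)$ be the true coefficients, $L=b\cdot\nabla+\frac12{\rm tr}(a\nabla^2)$ the generator and $P_t$ the semigroup. Primes refer to another pair $\ell'\in\C_{2K}$. We write $\pi(u)=\int u\,d\pi$, $\|\cdot\|_q$ for the norm of $L^q(\pi)$, and $\beta=(1+|b|^2)^{1/2}$. The space $C^j_\pol$ consists of the $C^j$ functions whose derivatives of order at most $j$ grow polynomially. Constants never depend on $h$, $n$ or $\ell'$. The notation $u\lesssim v^{\kappa-}$ means that $u\le C_{\kappa'}v^{\kappa'}$ for every $\kappa'\in(0,\kappa)$.

Realize the diffusion for $\ell'$ with the square root of $a'$, as a flow $\xi_t^x$. The flow is $C^s$ in $x$, and for $t\le1$ its derivatives of orders $1,\dots,s$ have moments bounded uniformly in $x$ (Kunita (1990), Section 4.6). By Gronwall's lemma, the variance of $\xi^x_t$ is bounded and $E|\xi_t^x-x|^q\le C_qt^{q/2}\wx^q$. Let $m'_t(x)$ and $v'_t(x)$ be the mean and covariance of $\xi_t^x$, and put $f_x(y)=(y-x,(y-x)^{\otimes2})$. Then
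\begin{gather*}
M_{\ell'}(x)=\frac1h\int_0^hE[L'f_x(\xi_t^x)]dt,\qquad \partial_tm'_t=P'_tb',\\
\partial_tv'_t=P'_ta'+{\rm Cov}(b'(\xi^x_t),\xi^x_t)+{\rm Cov}(\xi^x_t,b'(\xi^x_t)).
\end{gather*}
Differentiating these in $x$ gives the following for $t\le1$.
\begin{itemize}
\item[(F1)] Let $f$ be a monomial of degree one or two. All derivatives of order at most $s$ of $M_{\ell'}$ and of $P'_tf$ are $O(\wx^2)$. Moreover $M^{(1)}_{\ell'}$, $\nabla P'_tf$ and $\nabla^2P'_tf$ are $O(\wx)$.
\item[(F2)] The $x$-derivatives of orders $1$ to $4$ of $m'_t$, $\partial_tm'_t$, $v'_t$ and $\partial_tv'_t$ are bounded.
\end{itemize}
For (F2), note that each argument of a differentiated covariance is either a Lipschitz function of $\xi_t^x$, which has bounded variance, or a derivative with bounded moments. We shall also use Duhamel's formula
\[
u_t=P_tu_0+\int_0^tP_{t-r}(\partial_r-L)u_r\,dr,
\]
which follows from It\^o's formula when $u$ is $C^{1,2}$ with derivatives of polynomial growth.

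\begin{lemma}\label{lem:pi}
(a) The measure $\pi$ has a positive density, also denoted by $\pi$, with $|\partial^\alpha\pi|\le C\beta^{|\alpha|}\pi$ for $|\alpha|\le s$. Moreover $\pi(e^{\epsilon|x|})<\infty$ for some $\epsilon>0$.

(b) Let all derivatives of order at most $s$ of $u$ be bounded by $A\wx^A$. For $j\le2$, $p\ge2$ and $N\ge0$,
\[
\|\wx^N\nabla^ju\|_p\lesssim\|u\|_2^{(2/p)(1-j/s)-},
\]
with constants that depend on $u$ only through $A$.
\end{lemma}

\begin{proof}
(a) The measure $\pi$ has a positive density that solves the stationary Fokker--Planck equation classically (Bogachev et al.\ (2015), Chapters 1 and 3, and elliptic regularity). Rescale the ball of radius $1/\beta(x)$ around $x$ to the unit ball. Since $b$ is Lipschitz, the rescaled equation is uniformly elliptic with coefficients bounded in $C^{s-1}$, uniformly in $x$. Harnack's inequality and the interior Schauder estimates (Gilbarg and Trudinger (2001), Chapters 6 and 8) give the derivative bounds. Exponential integrability follows from the Poincar\'e inequality (Bakry, Gentil and Ledoux (2014), Section 4.4).

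(b) We may assume that $\epsilon=\|u\|_2$ is small and positive. Cover the ball of radius $\log^2(1/\epsilon)$ by a grid of cubes $S$ of side $l=\epsilon^{1/s}$. By (a), $\pi$ varies by a bounded factor on each cube. We may therefore insert the weight $\pi$ in
\[
\|\nabla^ju\|_{L^2(S)}\le Cl^{-j}\|u\|_{L^2(S)}+Cl^{s-j}\|\nabla^su\|_{L^2(S)}
\]
and sum the squares. The complement of the ball contributes $O(\epsilon)$ by (a). Thus $\|\nabla^ju\|_2\le C\epsilon^{1-j/s}$. For $\vartheta<1$ and a suitable $N'$ we have $\wx^{Np}|\nabla^ju|^p\le C\wx^{N'}|\nabla^ju|^{2\vartheta}$. H\"older's inequality completes the proof.
\end{proof}

Put $b^\circ=b-\frac12{\rm div}(\pi a)/\pi$. Then $|b^\circ|\le C\beta$ and ${\rm div}(\pi b^\circ)=0$. The formal adjoint of $L$ in $L^2(\pi)$ is $L^\dagger=L-2b^\circ\cdot\nabla$. We denote the adjoint semigroup by $P_t^\dagger$.

\begin{lemma}\label{lem:semi}
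Let $q\in\{4/3,2\}$.

(a) $P_t$ is a bounded analytic semigroup on $L^q(\pi)$. There is $\kappa_0>0$ such that $\|P_tu\|_2\le e^{-\kappa_0t}\|u\|_2$ whenever $\pi(u)=0$.

(b) For $u\in C^1_\pol$ and $t>0$,
\[
\|P_t\partial_ju\|_q+\|P_t(\beta u)\|_q\le C(1+t^{-1/2})\|u\|_q .
\]
\end{lemma}

\begin{proof}
(a) For test functions,
\[
\mathcal E(u,v):=-\pi(vLu)=\tfrac12\pi(\nabla u^\intercal a\nabla v)-\pi\big((v-\pi(v))\,b^\circ\cdot\nabla u\big),
\]
and the last term vanishes for $v=u$. The inequalities of (M2) extend to the weighted Sobolev space $H^1(\pi)$. They give $|\mathcal E(u,v)|\le C\|\nabla u\|_2\|\nabla v\|_2$, while $\mathcal E(u,u)\asymp\|\nabla u\|_2^2$. So $\mathcal E$ is a closed sectorial form, and it generates an analytic contraction semigroup. This semigroup is $P_t$, because for a test function $f$ the function $P_tf$ lies in $H^1(\pi)$ and solves the associated Cauchy problem. The exponential decay follows from the Poincar\'e inequality. Since $P_t$ contracts $L^1(\pi)$, Stein's interpolation theorem gives analyticity on $L^{4/3}(\pi)$ (Ouhabaz (2005), Chapters 1 and 3).

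(b) It suffices to treat $t\le1$. Let $\sigma=a^{1/2}$. Malliavin's integration by parts formula gives $P_t\partial_ju(x)=E[u(\xi_t^x)H]$, where $H$ is the Skorokhod integral over $[0,t]$ of
\[
r\mapsto t^{-1}\sigma(\xi^x_r)^{-1}\nabla\xi_r^x\,(\nabla\xi_t^x)^{-1}e_j
\]
and $e_j$ is the $j$th unit vector (Nualart (2006), Chapters 1 and 2). The matrices $\sigma^{\pm1}$ and the first two derivatives of $b$ and $\sigma$ are bounded. So Meyer's inequality gives $E|H|^p\le C_pt^{-p/2}$ uniformly in $x$. Hence $|P_t\partial_ju|^q\le Ct^{-q/2}P_t|u|^q$, and we integrate against $\pi$.

For the second term, let $w$ be in the $L^2$ domain of $L^\dagger$. By (M2), $\|\beta w\|_2\le C(\|w\|_2+\|L^\dagger w\|_2)$. For $\beta_N=\beta\wedge N$, expanding the gradients gives
\[
\mathcal E(\beta_Nw,\beta_Nw)=-\pi(\beta_N^2w\,L^\dagger w)+\tfrac12\pi(w^2\nabla\beta_N^\intercal a\nabla\beta_N)+\pi(w^2\beta_N\,b^\circ\cdot\nabla\beta_N).
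\]
The last two terms are at most $C\|\beta w\|_2^2$. Applying (M2) to $\beta_Nw$, we get
\[
\|\beta_N^2w\|_2^2\le C\|\beta_N^2w\|_2\|L^\dagger w\|_2+C\|\beta w\|_2^2 .
\]
Letting $N\to\infty$ yields $\|\beta^2w\|_2\le C(\|w\|_2+\|L^\dagger w\|_2)$. By analyticity, $\|\beta^2P_t^\dagger g\|_2\le Ct^{-1}\|g\|_2$. The Cauchy--Schwarz inequality then gives $\|\beta P_t^\dagger g\|_2\le Ct^{-1/2}\|g\|_2$. Since $P_t^\dagger$ is Markov, Jensen's inequality gives
\[
\|\beta P^\dagger_tg\|_4^2\le\|\beta^2P_t^\dagger(g^2)\|_2\le Ct^{-1}\|g\|_4^2 .
\]
The claim follows by duality.
\end{proof}

Define
\[
J_t=\int_0^tP_rdr,\qquad Q=h^{-1}J_h,\qquad R=(1-hL)^{-1},\qquad |u|_{h,q}=\|Ru\|_q .
\]

\begin{lemma}\label{lem:norm}
Let $q\in\{4/3,2\}$ and $1/p+1/q=1$, and let $h$ be sufficiently small.

(a) $\|J_tu\|_q\le3h|u|_{h,q}$ for $t\le h$, and $|u|_{h,q}\le C\|Qu\|_q$.

(b) If $u\in C^2$ has bounded first and second derivatives and $g$ is bounded in $C^2$, then $|gu|_{h,q}\le C\|g\|_{C^2}|u|_{h,q}$.

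(c) For $F\in C^2_\pol$,
\[
|\pi(Fu)|\le\|F-hL^\dagger F\|_p|u|_{h,q},\qquad|\pi(F(u-Qu))|\le3h\|L^\dagger F\|_p|u|_{h,q}.
\]
\end{lemma}

\begin{proof}
(a) The first bound follows from $J_tu=(J_t-h(P_t-1))Ru$. For the second, let
\[
\phi(z)=\frac z{(1-z)(e^z-1)}-1 .
\]
This function is holomorphic for ${\rm Re}\,z<0$. It is $O(|z|\wedge|z|^{-1})$ on each sector $|\arg(-z)|\le\omega$ of half-angle less than a right angle. By Lemma~\ref{lem:semi}(a), the resolvent of $hL$ is $O(1/|z|)$ outside some such sector, uniformly in $h$. So the Dunford integral $\phi(hL)$ is bounded uniformly in $h$. The functional calculus (Haase (2006), Section 2.3) gives $R=(1+\phi(hL))Q$.

(b) Let $w=Ru=\int_0^\infty e^{-t}P_{ht}u\,dt$. The derivatives of $P_tu$ grow at most exponentially in $t$, so $w\in C^2_\pol$ for small $h$. From $u=w-hLw$ we obtain
\[
R(gu)=gw+hR\big({\rm div}(w\,a\nabla g)+w\,(Lg-{\rm div}(a\nabla g))\big).
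\]
Here $|Lg-{\rm div}(a\nabla g)|\le C\beta\|g\|_{C^2}$. By Lemma~\ref{lem:semi}(b), the second term has norm at most $C\sqrt h\|g\|_{C^2}\|w\|_q$.

(c) Integration by parts shows that $F$ is in the $L^p$ domain of $L^\dagger$. Write $u=(1-hL)Ru$ and pass to adjoints. For the second bound use
\[
\|(1-Q^\dagger)F\|_p\le\tfrac h2\|L^\dagger F\|_p,\qquad\|(1-Q^\dagger)L^\dagger F\|_p\le2\|L^\dagger F\|_p .\qedhere
\]
\end{proof}

\subsection{Inversion of the moment map}\label{sse:inv}

For $\ell'\in\C_{2K}$ put $\delta=(\delta_b,\delta_a)=\ell-\ell'$, $D=L-L'$ and $\varrho=M_\ell-M_{\ell'}$. Below, $F$ denotes a field of linear maps $\E\to\R^k$ with entries in $C^2_\pol$, and constants may depend on $F$.

\begin{proposition}\label{prop:stab}
There is $h_0>0$ such that for all $h\le h_0$ and $\ell'\in\C_{2K}$,
\begin{align}
\|\delta\|_2&\lesssim\|\varrho\|_2^{s/(s+2)-},\label{stab1}\\
|\pi(F\delta)-\pi(F\varrho)|&\le C\sqrt h\,\|\wx\varrho\|_{4/3}.\label{stab2}
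\end{align}
\end{proposition}

\begin{proof}
Let $q\in\{4/3,2\}$. We first work with the centred moments
\[
\rho=h^{-1}(m_h-m'_h,\ v_h-v'_h),
\]
which avoids unbounded coefficients. For a family $g_t$ that is $C^1$ in $t$, Fubini's theorem and Lemma~\ref{lem:norm}(a) give, for $t\le h$,
\begin{equation}\label{fub}
\Big\|\int_0^tP_{t-r}g_rdr-J_tg_0\Big\|_q=\Big\|\int_0^tJ_{t-r}\partial_rg_rdr\Big\|_q\le3h^2\sup_{r\le h}|\partial_rg_r|_{h,q}.
\end{equation}

The difference $\varepsilon_t=m_t-m'_t$ solves $(\partial_t-L)\varepsilon_t=g_t:=Dm'_t$, with $\varepsilon_0=0$ and $g_0=\delta_b$. By (F2), the entries of $\partial_tg_t$ are linear combinations of the entries of $\delta$, with coefficients bounded in $C^2$. So $|\partial_tg_t|_{h,q}\le C|\delta|_{h,q}$ by Lemma~\ref{lem:norm}(b). Duhamel's formula and (\ref{fub}) yield
\begin{equation}\label{first}
\|\rho^{(1)}-Q\delta_b\|_q\le Ch|\delta|_{h,q},\qquad\sup_{t\le h}\|\varepsilon_t\|_q\le Ch|\delta|_{h,q}.
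\end{equation}

The covariance solves $(\partial_t-L)v_t=\nabla m_t\,a\,\nabla m_t^\intercal$. Subtracting the equation for $v'$, we get $(\partial_t-L)(v_t-v'_t)=\bar g_t+k_t$, where
\[
\bar g_t=Dv'_t+\nabla m'_t\,\delta_a\,\nabla m_t'^\intercal,\qquad k_t=\nabla\varepsilon_t\,a\,\nabla m_t^\intercal+\nabla m'_t\,a\,\nabla\varepsilon_t^\intercal .
\]
We have $\bar g_0=\delta_a$, and $|\partial_t\bar g_t|_{h,q}\le C|\delta|_{h,q}$ as before. The entries of $k_t$ are sums of terms $g\,\partial_j\varepsilon_t^i=\partial_j(g\varepsilon^i_t)-\varepsilon^i_t\partial_jg$ with $g$ bounded in $C^1$. Lemma~\ref{lem:semi}(b) and (\ref{first}) give
\[
\Big\|\int_0^hP_{h-t}k_tdt\Big\|_q\le C\int_0^h(h-t)^{-1/2}\|\varepsilon_t\|_qdt\le Ch^{3/2}|\delta|_{h,q}.
\]
Using (\ref{fub}) for $\bar g$, we arrive at
\begin{equation}\label{key}
\|\rho-Q\delta\|_q\le C\sqrt h\,|\delta|_{h,q}.
\end{equation}

By Lemma~\ref{lem:norm}(a), $|\delta|_{h,q}\le C\|\rho\|_q+C\sqrt h|\delta|_{h,q}$. The last term is finite and can be absorbed when $h\le h_0$. Since $M_\ell^{(2)}=h^{-1}v_h+h(M_\ell^{(1)})^{\otimes2}$, (F1) gives $|\rho-\varrho|\le Ch\wx|\varrho|$. Hence
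\begin{equation}\label{weak}
|\delta|_{h,q}\le C\|\wx\varrho\|_q .
\end{equation}

For (\ref{stab2}), take $q=4/3$ and write $\delta-\varrho=(\delta-Q\delta)+(Q\delta-\rho)+(\rho-\varrho)$. The first term is handled by Lemma~\ref{lem:norm}(c), the second by (\ref{key}), and the third by the pointwise bound above. Then apply (\ref{weak}). For (\ref{stab1}), take $q=2$. Lemma~\ref{lem:norm}(c), (\ref{weak}) and Lemma~\ref{lem:pi}(b) give
\[
\|\delta\|_2^2\le\|\delta-hL^\dagger\delta\|_2\,|\delta|_{h,2}\lesssim\|\delta\|_2^{1-2/s-}\,\|\varrho\|_2^{1-}.\qedhere
\]
\end{proof}

The next proposition is the central step. Its error term is of order higher than one in $\delta$ and contains no discretization bias.

\begin{proposition}\label{prop:rep}
For each $F$ and each $h\le h_0$ there is a field $G$ with $\|(G-F)/\wx\|_4\le C\sqrt h$ such that, for all $\ell'\in\C_{2K}$,
\[
\big|\pi\big(G\,(M_\ell-M_{\ell'})\big)-\pi\big(F\,(\ell-\ell')\big)\big|\lesssim\|\ell-\ell'\|_2^{3/2-2/s-}.
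\]
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the linear span of $\ell-\C_{2K}$. For $\delta\in\mathcal V$, let $D$ be the differential operator with coefficients $\delta$, and define the linear map
\[
\dot M\delta(x)=\frac1h\int_0^hP_t[DP_{h-t}f_x](x)\,dt .
\]
If $\delta=\ell-\ell'$, Duhamel's formula gives
\[
(\varrho-\dot M\delta)(x)=\frac1h\int_0^hP_t\big[D(P'_{h-t}-P_{h-t})f_x\big](x)\,dt .
\]
Up to constants, which $D$ annihilates, the entries of $f_x$ are combinations of monomials $f$ of degree one or two with coefficients $O(\wx)$. For such an $f$ and $r\le h$, put $g=(P'_r-P_r)f$. Duhamel's formula and (F1) give $\|g\|_2\le C\|\wx\delta\|_2$. By Lemma~\ref{lem:pi}(b),
\[
\|\nabla g\|_2+\|\nabla^2g\|_2\lesssim\|\delta\|_2^{1-2/s-}.
\]
Take $p_1>4$ and $1/q_1=1/p_1+1/2$, so that $q_1>4/3$. H\"older's inequality gives
\[
\|\wx^2P_tDg\|_{4/3}\le C\|Dg\|_{q_1}\le C\|\delta\|_{p_1}\big(\|\nabla g\|_2+\|\nabla^2g\|_2\big).
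\]
Since $\|\delta\|_{p_1}\lesssim\|\delta\|_2^{2/p_1-}$ and $p_1$ may be taken close to $4$,
\begin{equation}\label{rem}
\|\wx(\varrho-\dot M\delta)\|_{4/3}\lesssim\|\delta\|_2^{3/2-2/s-}.
\end{equation}

Now let $\delta\in\mathcal V$. For small $t>0$ we have $\ell-t\delta\in\C_{2K}$. Apply (\ref{stab2}) to this pair, divide by $t$, and let $t\to0$. The exponent in (\ref{rem}) exceeds one, so
\[
|\pi(F\delta)-\pi(F\dot M\delta)|\le C\sqrt h\,\|\wx\dot M\delta\|_{4/3}.
\]
The difference on the left is therefore a well-defined bounded linear function of $\wx\dot M\delta\in L^{4/3}(\pi)$. By the Hahn--Banach theorem, applied to each of its $k$ coordinates, it equals $\pi(G_1\dot M\delta)$ for some $G_1$ with $\|G_1/\wx\|_4\le C\sqrt h$. Then $G=F+G_1$ satisfies $\pi(G\dot M\delta)=\pi(F\delta)$ on $\mathcal V$, and (\ref{rem}) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:markov}}\label{sse:markov}

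The process is strong Feller and irreducible. By Doob's theorem (Da Prato and Zabczyk (1996), Section 4.2), $P_t(x,\cdot)\to\pi$ in total variation for every $x$. Each of the two blocks $I_1$ and $I_2$ is preceded by a gap whose duration tends to infinity. The joint law of the two path segments is therefore within $o(1)$, in total variation, of the law of two independent stationary segments. We work under the latter law.

Lemma~\ref{lem:semi}(a) gives, for a stationary segment,
\begin{equation}\label{var}
{\rm Var}\Big(\frac1m\sum_{i=1}^mg(\xi_{t_i})\Big)\le\frac{C\|g\|_2^2}{mh}.
\end{equation}
Put $\eta_i=\sqrt h\,(U_i-M_0(\xi_{t_i}))$. These are martingale differences. Let $S(x)$ be the covariance of $\eta_0$ given $\xi_0=x$. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{noise}
E_x|\eta_0|^q\le C_q\wx^{2q},\qquad|S(x)-{\rm diag}(a(x),0)|\le C\sqrt h\,\wx^4 .
\end{equation}
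In this section ``w.h.p.''\ means with probability tending to one, and the $o(1)$ terms in exponents are deterministic. By Lemma~\ref{lem:pi}(a), the integral of any polynomial against $\pi$ over $B^c$ is smaller than every power of $1/T$. With $\gamma_1=\gamma s/(s+2)$, the choice $s=d+10$ gives
\begin{equation}\label{expo}
\gamma>\gamma_1>\tfrac13,\qquad\gamma_1\big(\tfrac32-\tfrac2s\big)>\tfrac12 .
\end{equation}
Indeed, the last inequality is equivalent to $s^2-(d+8)s-2d>0$, whose left side equals $20$, and it implies $\gamma_1>1/3$.

Define
\[
\chi^2=\int_B\frac{(\hat\pi-\pi)^2+|\hat U-\pi M_0|^2}{\pi}\,dx .
\]
Where $|\hat\pi-\pi|>\pi/2$, both $\pi$ and $|\hat\pi|$ are at most $6(\hat\pi-\pi)^2/\pi$. Hence, for any function $g$ with $0\le g\le A$,
\begin{equation}\label{comp}
\int_Bg\,\pi\,dx\le2\int_Bg|\hat\pi|dx+6A\chi^2,\qquad\int_Bg|\hat\pi|dx\le2\int_Bg\,\pi\,dx+6A\chi^2 .
\end{equation}

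\begin{lemma}\label{lem:prelim}
W.h.p., $\chi\le T^{-\gamma+o(1)}$ and $\tau_0\in\hat\M$, and every $\tau\in\hat\M$ satisfies
\[
\|M_\tau-M_0\|_2\le T^{-\gamma+o(1)},\qquad\|\ell_\tau-\ell\|_2+|\theta-\theta_0|\le T^{-\gamma_1+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $x\in B$. By Lemma~\ref{lem:pi}(a) and (F1), the biases of $\hat\pi(x)$ and $\hat U(x)$, as estimators of $\pi(x)$ and $\pi(x)M_0(x)$, are $O(\lambda^s\wx^{s+2}\pi(x))$. By (\ref{var}) and (\ref{noise}), their variances are $O(\wx^4\pi(x)/(n_1h\lambda^d))$. So $E\chi^2\le T^{-2\gamma}(\log T)^C$.

Where $|\hat\pi-\pi|\le\pi/2$, we have $|\hat M-M_0|^2|\hat\pi|\le2|\hat U-\hat\pi M_0|^2/\pi$. Elsewhere we use the bound on $|\hat\pi|$ stated before (\ref{comp}). It follows that
\[
\int_B(1\wedge|\hat M-M_0|^2)|\hat\pi|dx\le(\log T)^C\chi^2 .
\]
By Markov's inequality, $\tau_0\in\hat\M$ w.h.p. For $\tau\in\hat\M$, the triangle inequality and (\ref{comp}) then give
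\[
\int_B(1\wedge|M_\tau-M_0|^2)\,\pi\,dx\le T^{-2\gamma+o(1)}.
\]
Since $|M_\tau-M_0|\le C\wx^2$, the bound on $\|M_\tau-M_0\|_2$ follows. The bound on $\|\ell_\tau-\ell\|_2$ follows from (\ref{stab1}).

Finally, (A2) and the compactness of $\bar\Theta$ give
\[
|\theta-\theta_0|\le C\|\psi(\cdot,a_{0,YY},\theta)-\psi(\cdot,a_{0,YY},\theta_0)\|_2\le C\|\wx^C(\ell_\tau-\ell)\|_2 ,
\]
where the second inequality uses (A1-3). We conclude by Lemma~\ref{lem:pi}(b).
\end{proof}

From now on $F=\Gamma^{-1}F_{\tau_0}$, whose entries are in $C^2_\pol$ by (A1-3).

\begin{lemma}\label{lem:weights}
W.h.p.\ an admissible field exists, and $\|\wx^2(\hat G-F)\|_2\le C\sqrt h+o_P(1)$.
\end{lemma}

\begin{proof}
Let $G$ be given by Proposition~\ref{prop:rep}, and let $G^*=G\,1_{B\cap\{|G|\le T^{1/6}\}}$. Since $\|G/\wx\|_4\le C$, we have
\[
\|\wx^2(G-G^*)\|_2\le T^{-1/6+o(1)}.
\]
Work on the event of Lemma~\ref{lem:prelim}. For $\tau\in\hat\M$ put $\varrho_\tau=M_\tau-M_0$. Then
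\begin{align*}
\Big|\int G^*\varrho_\tau(\hat\pi-\pi)dx\Big|&\le T^{1/6}\|\varrho_\tau\|_2\,\chi\le T^{1/6-2\gamma+o(1)},\\
|\pi((G^*-G)\varrho_\tau)|&\le T^{-1/6-\gamma+o(1)},\\
|\pi(G\varrho_\tau)-\pi(F(\ell_\tau-\ell))|&\le T^{-\gamma_1(3/2-2/s)+o(1)},\\
|\pi(F(\ell_\tau-\ell))-(\theta-\theta_0)|&\le T^{-2\gamma_1+o(1)}.
\end{align*}
The third line is Proposition~\ref{prop:rep}. For the fourth, Taylor's formula gives
\[
(b_\tau-b)_Y-\partial_z\psi[(a_\tau-a_0)_{YY}]=\PT\psi\,(\theta-\theta_0)+O\big(\wx^C(|\theta-\theta_0|^2+|a_\tau-a_0|^2)\big),
\]
where $a_\tau$ is the last component of $\tau$. Multiply by $\Gamma^{-1}\PT\psi^\intercal a_{0,YY}^{-1}$, integrate, and use Lemma~\ref{lem:pi}(b).

By (\ref{expo}), all four bounds are $O(T^{-1/2-\epsilon})$ for some $\epsilon>0$. Adding them, and subtracting the resulting estimate for $\tilde\tau$, shows that $G^*$ satisfies (\ref{adm}) for large $n$. So $G^*$ is admissible.

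Lemma~\ref{lem:prelim} and $\int_B|\hat\pi-\pi|dx\le\chi$ give $\hat\Gamma\overset P\to\Gamma$ and $\|\wx^2(\hat F-F)\|_2\overset P\to0$. H\"older's inequality gives $\|\wx^2(G-F)\|_2\le C\sqrt h$. Now apply (\ref{comp}) to $\wx^4|\hat G-\hat F|^2$ and to $\wx^4|G^*-\hat F|^2$, with $A=T^{1/3+o(1)}$, so that $A\chi^2\to0$. By the minimality of $\hat G$,
\[
\|\wx^2(\hat G-\hat F)\|_2^2\le4\|\wx^2(G^*-\hat F)\|_2^2+o_P(1)\le Ch+o_P(1).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:markov}.}
Condition on the first block, on the events of the two lemmas, and put $g=\hat G(M_0-M_{\tilde\tau})$. Then $\|g\|_2\le T^{1/6-\gamma+o(1)}\to0$, and
\[
\hat\theta_n-\theta_0=\frac1{n_2\sqrt h}\sum_{i\in I_2}\hat G(\xi_{t_i})\eta_i+\Big(\frac1{n_2}\sum_{i\in I_2}g(\xi_{t_i})-\pi(g)\Big)+\big(\pi(g)-(\theta_0-\tilde\theta)\big).
\]
The second term is $o_P(T^{-1/2})$ by (\ref{var}). In the third, replacing $\pi$ by $\hat\pi$ costs at most $\|g\|_2\chi=o(T^{-1/2})$. What remains is $o(T^{-1/2})$ by (\ref{adm}) with $\tau=\tau_0$. Since $n_2/n\to1$,
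\begin{equation}\label{lin}
\sqrt T(\hat\theta_n-\theta_0)=\frac{1+o(1)}{\sqrt{n_2}}\sum_{i\in I_2}\hat G(\xi_{t_i})\eta_i+o_P(1).
\end{equation}

Let $\Sigma_n=\pi(\hat GS\hat G^\intercal)$. We have $\pi(F\,{\rm diag}(a,0)F^\intercal)=\Gamma^{-1}$. So (\ref{noise}) and Lemma~\ref{lem:weights} give $|\Sigma_n-\Gamma^{-1}|\le C_0\sqrt h+o_P(1)$. After decreasing $h_0$, the eigenvalues of $\Sigma_n$ are w.h.p.\ bounded away from zero and infinity.

Consider the martingale $n_2^{-1/2}\sum_{i\in I_2}\hat G(\xi_{t_i})\eta_i$. By (\ref{var}), its predictable variation is $\Sigma_n+O_P(T^{1/3-1/2})$. The sum of the fourth moments of its increments is $O(T^{2/3}/n)$, which tends to zero because $n\ge T$. By the martingale central limit theorem (Hall and Heyde (1980), Corollary 3.1),
\[
\sqrt T\,\Sigma_n^{-1/2}(\hat\theta_n-\theta_0)\overset d\to N(0,I).
\]
The same two bounds show that $n_2^{-1}\sum_{i\in I_2}(\hat G(\xi_{t_i})\eta_i)^{\otimes2}=\Sigma_n+o_P(1)$. Since $\sqrt h\,\zeta_i=\hat G(\xi_{t_i})\eta_i+\sqrt h\,g(\xi_{t_i})$ and $\|g\|_2\to0$, we get $\hat\Sigma_n=\Sigma_n+o_P(1)$. This proves (i).

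Let $h\to0$. By Lemma~\ref{lem:weights} and the orthogonality of martingale differences, we may replace $\hat G$ by $F$ in (\ref{lin}). By (\ref{noise}), the second component of $\eta_i$ is negligible. The $Y$-part of the first component is $h^{-1/2}\int_{t_i}^{t_{i+1}}V_tdW_t$ plus a martingale difference of order $\sqrt h$. Since $F$ is locally Lipschitz with polynomial growth, we may also replace $F(\xi_{t_i})$ by $F(\xi_t)$ inside the integral. This gives (\ref{eff}) with the integral taken over $[3n_1h,T]$. The integral over $[0,3n_1h]$ has quadratic variation $O_P(T/\log T)$ by (A2), so it is negligible. This proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:hidden}}\label{sse:hidden}

Here $O(\cdot)$ is meant in every $L^q(P)$, uniformly in $i$, $n$ and $\theta$. We write $E_i=E[\,\cdot\mid\mathcal F_{t_i}]$ and $\psi_t(\theta)=\psi(\xi_t,Z_t,\theta)$. By It\^o's formula, $\mathcal I_\infty$ is stable under smooth maps with derivatives of polynomial growth. In particular it contains the entries of $Z^{\otimes j}$, of $\psi_t(\theta)$ and of the $\theta$-derivatives of $\psi_t(\theta)$.

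Let $U\in\mathcal I_\infty$, and let $U^{[j]}$ be its $j$th iterated drift. Repeated integration gives, for bounded $u\ge0$,
\begin{equation}\label{ito}
E_iU_{t_i+u}=\sum_{j<m}U^{[j]}_{t_i}\frac{u^j}{j!}+O(u^m).
\end{equation}
The same expansion holds for $u\mapsto(Y_{t_i+u}-Y_{t_i})^{\otimes2}\otimes U_{t_i+u}$, because its iterated drifts are polynomials in $Y_{t_i+u}-Y_{t_i}$ with coefficients in $\mathcal I_\infty$. For this process the constant term is $0$, and by It\^o's formula the coefficient of $u$ is $Z_{t_i}\otimes U_{t_i}$.

\begin{lemma}\label{lem:hid}
We have $\hat Z_i-Z_{t_i}=O(h^{1/4})$. The variables
\[
\epsilon_i(\theta)=\sum_{l=0}^{r-1}w'_l\hat\psi_{i+l}(\theta)-\frac1h\int_{t_i}^{t_{i+1}}\psi_t(\theta)dt
\]
are $\mathcal F_{t_{i+4r^2}}$-measurable and satisfy $\epsilon_i=O(1)$ and $E_i\epsilon_i=O(h^r)$. The same holds for their $\theta$-derivatives.
\end{lemma}

\begin{proof}
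The matrix $(\Delta_jY)^{\otimes2}$ is the sum of $\int_{t_j}^{t_{j+1}}Z_tdt$, a martingale difference of order $h$, and a term of order $h^{3/2}$. The average before projection therefore has error $O(c^{-1/2}+\sqrt{ch})=O(h^{1/4})$. The projection does not increase the error, since $Z_{t_i}\in\mathfrak P_K$.

Clearly $\Pi^j_i=O(1)$. We claim that
\[
E_i\Pi_i^j=Z_{t_i}^{\otimes j}+O(h^r).
\]
This is trivial for $j=0$. Suppose that it holds for $j-1$. In the definition of $\Pi_i^j$, condition the $l$th term on $\mathcal F_{t_{i+l}}$. Since $h^{-1}(Y_{t_{i+l}}-Y_{t_i})^{\otimes2}=O(1)$,
\[
E_i\Pi_i^j=\frac1h\sum_lw_l\,E_i\big[(Y_{t_{i+l}}-Y_{t_i})^{\otimes2}\otimes Z_{t_{i+l}}^{\otimes(j-1)}\big]+O(h^r).
\]
Expand each term with remainder $O(h^{r+1})$. The weights $w_l$ select the coefficient of $u$, which is $Z_{t_i}^{\otimes j}$. This proves the claim.

The coefficients of the Taylor polynomial defining $\hat\psi_i$ are $\mathcal F_{t_i}$-measurable and $O(1)$. So $E_i\hat\psi_i$ equals that polynomial evaluated at $Z_{t_i}$, up to $O(h^r)$. The Taylor remainder is $O((h^{1/4})^{4r})$. Hence $E_i\hat\psi_i(\theta)=\psi_{t_i}(\theta)+O(h^r)$, and
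\[
E_i\epsilon_i=\sum_lw'_lE_i\psi_{t_{i+l}}-\frac1h\int_0^hE_i\psi_{t_i+u}\,du+O(h^r).
\]
This is $O(h^r)$ by (\ref{ito}), because the weights $w'_l$ integrate polynomials of degree less than $r$ exactly. The measurability statement follows by counting indices. The argument applies unchanged to the $\theta$-derivatives of $\psi$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:hidden}.}
By (\ref{model}),
\begin{equation}\label{psi}
\Psi_n(\theta)=\frac1T\sum_iA_i(\theta)\int_{t_i}^{t_{i+1}}\big\{(\psi_t(\theta_0)-\psi_t(\theta))dt+V_tdW_t\big\}-\frac1n\sum_iA_i(\theta)\epsilon_i(\theta).
\end{equation}
The matrix $A_i$ is $\mathcal F_{t_i}$-measurable. Split the sum of the $A_i(\epsilon_i-E_i\epsilon_i)$ according to the residue of $i$ modulo $4r^2$. Each part is a martingale. By Burkholder's inequality and Lemma~\ref{lem:hid}, the last term of (\ref{psi}) is $O(n^{-1/2}+h^r)$, and so are its $\theta$-derivatives. The stochastic integral term and its derivatives are $O(T^{-1/2})$. By Sobolev's inequality on $\Theta$, these bounds hold for the suprema over $\bar\Theta$.

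For $t\in[t_i,t_{i+1}]$ we have $A_i(\theta)=\PT\psi_t(\theta)^\intercal Z_t^{-1}+O(h^{1/4})$, and likewise for the derivatives. The time averages in (A2) converge uniformly in $\theta$, because their Lipschitz constants in $\theta$ are bounded in $L^1(P)$. Hence, in probability in $C^1(\bar\Theta)$,
\[
\Psi_n(\theta)\to\Psi(\theta)=\int\PT\psi(\cdot,\theta)^\intercal z^{-1}\big(\psi(\cdot,\theta_0)-\psi(\cdot,\theta)\big)d\nu .
\]
Here $\Psi(\theta_0)=0$ and $\PT\Psi(\theta_0)=-\Gamma$. In the same way, uniformly in $\theta$,
\[
H_n(\theta)-H_n(\theta_0)\overset P\to-\frac12\int\big|z^{-1/2}(\psi(\cdot,\theta)-\psi(\cdot,\theta_0))\big|^2d\nu .
\]
By (A2) this limit has its unique maximum at $\theta_0$, so $\bar\theta_n\overset P\to\theta_0$.

With probability tending to one, $\theta\mapsto\theta+\Gamma^{-1}\Psi_n(\theta)$ maps a small fixed closed ball around $\theta_0$ into itself and is a contraction with ratio $1/2$. So $\Psi_n$ has exactly one zero in this ball, at distance at most $2|\Gamma^{-1}\Psi_n(\theta_0)|=o_P(1)$ from $\theta_0$. Since $\bar\theta_n$ is consistent, this zero is $\check\theta_n$ with probability tending to one. Taylor's formula gives
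\[
\sqrt T(\check\theta_n-\theta_0)=(\Gamma^{-1}+o_P(1))\sqrt T\,\Psi_n(\theta_0).
\]
The indices omitted from the sums cover a time of length $O(\sqrt h)$. Thus (\ref{psi}) yields
\[
\sqrt T\,\Psi_n(\theta_0)=\frac1{\sqrt T}\int_0^T\PT\psi_t(\theta_0)^\intercal Z_t^{-1}V_tdW_t+O_P\big(h^{1/4}+\sqrt Th^r\big).
\]
The remainder tends to zero because $Th^{2r}=nh^{2r+1}\to0$. This is (\ref{eff}).\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

A\"it-Sahalia, Y. (1996). Nonparametric pricing of interest rate derivative securities. \emph{Econometrica} 64, 527--560.

Alberti, G. S., Barnes, D., Jambhale, A. and Nickl, R. (2024). On low frequency inference for diffusions without the hot spots conjecture. arXiv:2410.19393.

Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

Bibby, B. M. and S{\o}rensen, M. (1995). Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1, 17--39.

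Bickel, P. J. (1982). On adaptive estimation. \emph{Ann. Statist.} 10, 647--671.

Bogachev, V. I., Krylov, N. V., R\"ockner, M. and Shaposhnikov, S. V. (2015). \emph{Fokker--Planck--Kolmogorov Equations}. American Mathematical Society.

Da Prato, G. and Zabczyk, J. (1996). \emph{Ergodicity for Infinite Dimensional Systems}. Cambridge University Press.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.

Gilbarg, D. and Trudinger, N. S. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.

Gobet, E. (2002). LAN property for ergodic diffusions with discrete observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 711--737.

Gobet, E., Hoffmann, M. and Rei{\ss}, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. \emph{Ann. Statist.} 32, 2223--2253.

Haase, M. (2006). \emph{The Functional Calculus for Sectorial Operators}. Birkh\"auser.

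Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63, 767--804.

Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: efficient estimation. \emph{Ann. Statist.} 41, 1462--1484.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15, 2869--2909.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. \emph{Scand. J. Statist.} 24, 211--229.

Kristensen, D. (2010). Pseudo-maximum likelihood estimation in two classes of semiparametric diffusion models. \emph{J. Econometrics} 156, 239--259.

Kunita, H. (1990). \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press.

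Li, J., Liu, Y. and Xiu, D. (2019). Efficient estimation of integrated volatility functionals via multiscale jackknife. \emph{Ann. Statist.} 47, 156--176.

Nickl, R. (2024). Consistent inference for diffusions from low frequency measurements. \emph{Ann. Statist.} 52, 519--549.

Nishiyama, Y. (2009). Asymptotic theory of semiparametric $Z$-estimators for stochastic processes with applications to ergodic diffusions and time series. \emph{Ann. Statist.} 37, 3555--3579.

Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

Ogihara, T. and Stadje, M. (2024). Efficient drift parameter estimation for ergodic solutions of backward SDEs. \emph{Scand. J. Statist.} 51, 1181--1205. arXiv:2109.08415.

Ouhabaz, E. M. (2005). \emph{Analysis of Heat Equations on Domains}. Princeton University Press.

Pardoux, E. and Peng, S. (1990). Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14, 55--61.

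Phillips, P. C. B. (1973). The problem of identification in finite parameter continuous time models. \emph{J. Econometrics} 1, 351--362.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.

Stanton, R. (1997). A nonparametric model of term structure dynamics and the market price of interest rate risk. \emph{J. Finance} 52, 1973--2002.

Uchida, M. and Yoshida, N. (2012). Adaptive estimation of an ergodic diffusion process based on sampled data. \emph{Stochastic Process. Appl.} 122, 2885--2924.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Yoshida, N. (1992). Estimation for diffusion processes from discrete observation. \emph{J. Multivariate Anal.} 41, 220--242.

\endgroup
\end{document}
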